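\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ddb}{\partial\overline{\partial}}
\newcommand{\tp}[1]{{}^{t}#1}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A Short Proof of Wilms' Formula for Faltings' Delta-Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Wilms' formula, which expresses Faltings'
$\delta$-invariant through the Zhang--Kawazumi invariant and the integral of
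$\log\|\theta\|$. We first rewrite it as a mean value version of Jacobi's
derivative formula, in which no Green function occurs. This version follows from
a brief calculation in an exterior algebra and from a degeneration in which every
term stays finite.
\end{abstract}
\maketitle

\section{Introduction}
The archimedean term in the arithmetic Noether formula is given by the invariant
$\delta$ of Faltings \cite{Fal84}. Wilms \cite{Wil17} related it to the invariant
$\varphi$ of Zhang \cite{Zha10} and Kawazumi \cite{Kaw08}, and he deduced explicit
bounds for $\delta$ and for the Arakelov--Green function. The aim of this paper is
a simpler proof of his identity.

\subsection{Results}
Throughout, $X$ is a compact connected Riemann surface of genus $g\ge1$. We write
$\nu$ for the canonical K\"ahler form of its Jacobian, and we put
$$H(X)=\int_{\Pic_{g-1}(X)}\log\|\theta\|\,\tfrac{\nu^g}{g!}.$$
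All definitions are recalled in Section \ref{secinv}.

\begin{Thm}[Wilms]\label{main}
For every $X$ of genus $g\ge1$ we have
$$\delta(X)=-24H(X)+2\varphi(X)-8g\log2\pi.$$
\end{Thm}

We obtain this from a statement about theta functions alone. Fix $Q\in X$, and let
$\Phi\colon X^g\to\Pic_{g-1}(X)$ send $(P_1,\dots,P_g)$ to $P_1+\dots+P_g-Q$. Then
$m=(g!)^{-2}\,\Phi^*\nu^g$ is a probability measure on $X^g$, independent of $Q$.
Let $\|J\|\colon X^g\to\R_{\ge0}$ be Gu\`ardia's determinant of first derivatives
of $\theta$.

\begin{Thm}\label{jacobi}
For every $X$ of genus $g\ge1$ we have
$$\int_{X^g}\log\|J\|\,m=(g+2)H(X)+g\log2\pi.$$
\end{Thm}

For $g=1$ this is the absolute value of Jacobi's formula
$\theta_1'(0)=2\pi\eta^3$.

\subsection{Main ideas of the proof}
Wilms shows that $\delta+24H-2\varphi$ is pluriharmonic on the moduli space
$\mathcal{M}_g$, and hence constant, for $g\ge3$. He takes $\ddb\delta$ and
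$\ddb\varphi$ from de Jong \cite{dJo16}, and he computes $\ddb H$ by expanding a
Deligne pairing and counting the graphs attached to its terms. This method was
applied to heights by de Jong \cite{dJo18} and refined in \cite{Wil19}. The
constant is found in \cite{Wil17} by a study of hyperelliptic curves. Wilms also
points out that it can be found by a separating degeneration, using the asymptotic
expansions of $\delta$ and $\varphi$ due to Wentworth \cite{Wen91} and de Jong
\cite{dJo14}.

We keep Wilms' plan of proving constancy and then degenerating, but we apply it to
\begin{align}\label{defF}
F(X)=\int_{X^g}\log\|J\|\,m-(g+2)H(X).
\end{align}
Then no Deligne pairings, graphs or hyperelliptic curves are needed, and we use
nothing about the variation or the asymptotics of $\delta$ and $\varphi$.

\paragraph{\emph{Elimination of $\delta$ and $\varphi$.}}
Integrating a formula of Gu\`ardia \cite{Gua99} against $m$ gives
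$\delta+24H-2\varphi=-8F$. Hence the two theorems are equivalent. The required
properties of $m$ were observed in \cite[Section 3]{Wil17}. We include short proofs
of these properties and of Gu\`ardia's formula.

\paragraph{\emph{Additivity.}}
The function $\|J\|$ is the volume spanned by $g$ gradients of $\theta$. Separating
their lengths from their directions, we write $F$ as a continuous function of the
period matrix plus the integral of a continuous function of the holomorphic
differentials. Both parts become additive when a separating cycle is pinched.

\paragraph{\emph{Harmonicity.}}
By the Poincar\'e--Lelong formula, $\ddb F$ is a combination of three fibre
integrals. Their integrands come from forms with constant coefficients in the real
coordinates of the Jacobian. A generating function expresses all three by two
quantities, which cancel without having to be evaluated. This calculation is
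modelled on the Pontryagin product and Beauville's decomposition of the class of a
curve \cite{Bea04}, which Zhang \cite{Zha10} used for heights, and on Polishchuk's
description of intersection with $\Theta$ as a second order differential operator
\cite{Pol05}. No result of these theories is used.

\subsection{Overview}
Section \ref{secinv} fixes the notation. In Section \ref{secint} we show that the
two theorems are equivalent. Section \ref{secdeg} treats the degeneration and the
case $g=1$. In Section \ref{secgen} we prove harmonicity and conclude. Besides
basic complex analysis and the classical theory of Jacobians and theta functions
\cite{Mum83}, we quote two standard facts: the convergence of normalised
differentials under pinching (Section \ref{secadd}) and the existence of complete
curves in $\mathcal{M}_g$ (Section \ref{secmain}).

\section{Invariants}\label{secinv}
Our normalisations are those of \cite{Wil17}.

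\subsection{Invariants of abelian varieties}
Let $\Omega$ be a symmetric complex $g\times g$ matrix with $Y=\Im\Omega$ positive
definite. Put $A=\CC^g/(\Z^g+\Omega\Z^g)$, and let $\Theta\subseteq A$ be the
divisor of the even function
$$\theta(z)=\sum_{n\in\Z^g}\exp(\pi i\,\tp{n}\Omega n+2\pi i\,\tp{n}z).$$
With $q(z)=\tp{(\Im z)}Y^{-1}(\Im z)$ we set
$$\|\theta\|=(\det Y)^{1/4}e^{-\pi q}|\theta|,\qquad
\nu=\tfrac i2\sum_{j,k}(Y^{-1})_{jk}\,dz_j\wedge d\bar z_k.$$
The form $\nu^g/g!$ has mass $1$ on $A$, and $\nu^{g-1}/(g-1)!$ has mass $g$ on
$\Theta$. The normalised gradient of $\theta$ is the row vector
$$\nabla\theta=(\det Y)^{1/4}e^{-\pi q}
\left(\tfrac{\partial\theta}{\partial z_1},\dots,
\tfrac{\partial\theta}{\partial z_g}\right)Y^{1/2}.$$
At a point of $\Theta$ it is well defined up to a factor of modulus one. Writing
$|\cdot|$ for the euclidean norm, we define
$$H(\Omega)=\int_A\log\|\theta\|\,\tfrac{\nu^g}{g!},\qquad
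K(\Omega)=\int_\Theta\log|\nabla\theta|\,\tfrac{\nu^{g-1}}{(g-1)!}.$$

\subsection{Invariants of Riemann surfaces}
Choose a symplectic basis $A_j,B_j$ of $H_1(X,\Z)$. Let
$\omega=\tp{(\omega_1,\dots,\omega_g)}$ be the holomorphic differentials with
$\int_{A_k}\omega_j=\delta_{jk}$, and let $\Omega=(\int_{B_k}\omega_j)$. The entries
of $\psi=Y^{-1/2}\omega$ are orthonormal for $\frac i2\int_X\psi_j\wedge\bar\psi_k$.
By Riemann's theorem there is a class $\alpha$ of degree $g-1$ such that subtraction
of $\alpha$ identifies $\Pic_{g-1}(X)$ with $A$, and the reduced divisor of
effective classes with $\Theta$. We always make this identification. The function
$\|\theta\|$ on $\Pic_{g-1}(X)$ does not depend on the homology basis, and
$H(X)=H(\Omega)$. The map $\Phi$ has degree $g!$, and the sum map
$X^{g-1}\to\Theta$ has degree $(g-1)!$.

Put $\mu=\frac i{2g}\sum_j\psi_j\wedge\bar\psi_j$. The Arakelov--Green function
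$G(P,Q)$ is symmetric, it is smooth and positive off the diagonal, and near the
diagonal it is $|z(P)-z(Q)|$ times a smooth positive function, for a local
coordinate $z$. It is determined by
$$\partial_P\overline\partial_P\log G(P,Q)=\pi i\,\mu(P)\quad(P\ne Q),\qquad
\int_X\log G(P,Q)\,\mu(P)=0.$$
It induces the metric $\|dz\|_{\Ar}(P)=\lim_{Q\to P}|z(P)-z(Q)|/G(P,Q)$ on
differentials. The quotient
$$U(P_1,\dots,P_g)=\frac{\|\det(\psi_j(P_k))\|_{\Ar}}{\prod_{j<k}G(P_j,P_k)}$$
extends continuously to $X^g$, and Faltings \cite[p.~402]{Fal84} defines $\delta(X)$
by
\begin{align}\label{defdelta}
\|\theta\|(P_1+\dots+P_g-Q)=e^{-\delta(X)/8}\,U(P_1,\dots,P_g)\prod_{j=1}^gG(P_j,Q).
\end{align}
By continuity this holds for all $P_1,\dots,P_g,Q$. The Zhang--Kawazumi invariant is
$\varphi(X)=\int_{X^2}\log G\;h_\Delta^2$, where
$$h_\Delta=\mu(P_1)+\mu(P_2)-\tfrac i2\sum_{j=1}^g
\left(\psi_j(P_1)\wedge\bar\psi_j(P_2)+\psi_j(P_2)\wedge\bar\psi_j(P_1)\right).$$
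Finally, put $w_k=\sum_{j\ne k}P_j\in\Theta$. Gu\`ardia's function
\cite[Definition 2.1]{Gua99} is
\begin{align}\label{defJ}
\|J\|(P_1,\dots,P_g)=\left|\det\left(\nabla\theta(w_k)\right)_{k}\right|
=(\det Y)^{\frac{g+2}4}e^{-\pi\sum_kq(w_k)}|J|,
\end{align}
where $J=\det\big(\frac{\partial\theta}{\partial z_l}(w_k)\big)$ and the $w_k$ are
lifted to $\CC^g$.

In a local coordinate we regard $\psi(P)$ as a column vector. Suppose that a
function $f$ of $\psi(P_1),\dots,\psi(P_r)$ is multiplied by $|c|^2$ whenever one of
its arguments is multiplied by $c$. Then $f\prod_k\frac i2dz(P_k)\wedge d\bar z(P_k)$
is a well defined form on $X^r$, which we again denote by $f$. For example,
$|\psi|^2=g\mu$.

\section{Integrals}\label{secint}
In this section we express $F$ by $\delta$, $\varphi$ and $H$. We write $V$ for the
matrix with columns $\psi(P_1),\dots,\psi(P_g)$.

\subsection{The measure $m$}
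The first lemma collects what we need about $m$.

\begin{Lem}\label{lemm}
We have $m=|\det V|^2/g!$. The images of $m$ under the maps $P_k$, $w_k$ and $\Phi$
are $\mu$, $(\nu^{g-1}/g!)|_\Theta$ and $\nu^g/g!$, respectively. Moreover,
$$\sum_{j<k}\int_{X^g}\log G(P_j,P_k)\,m=\tfrac14\varphi(X).$$
\end{Lem}
\begin{proof}
In the coordinates $Y^{-1/2}z$ the form $\nu$ is the standard K\"ahler form, and the
differential of the Abel--Jacobi map $X^r\to A$ consists of the first $r$ columns of
$V$. So the pullback of $\nu^r/r!$ is
$$\gamma_r=\sum_{|I|=r}|\det V_I|^2
=\det\left(\langle\psi(P_j),\psi(P_k)\rangle\right)_{j,k\le r},$$
where the $\det V_I$ are the maximal minors of these columns. In particular
$m=|\det V|^2/g!$. Expand $\det V$ along its first $r$ columns. As the $\psi_j$ are
orthonormal, the complementary minors are orthogonal on $X^{g-r}$, each of square
norm $(g-r)!$. Hence the image of $m$ on $X^r$ is $\frac{(g-r)!}{g!}\gamma_r$. The
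cases $r=1,g-1,g$ give the three images, by the symmetry of $m$ and the degrees of
the maps.

Now put $\beta=|\langle\psi(P_1),\psi(P_2)\rangle|^2$. Then
$$\gamma_2=g^2\mu(P_1)\mu(P_2)-\beta,\qquad h_\Delta^2=2\mu(P_1)\mu(P_2)-2\beta.$$
For $g=1$ we get $h_\Delta^2=0$, and both sides of the last assertion vanish. For
$g\ge2$ the normalisation of $G$ gives $\int_{X^2}\log G\,\gamma_2=\frac12\varphi(X)$.
Thus each of the $\binom g2$ integrals equals $\varphi(X)/(2g(g-1))$.
\end{proof}

\subsection{The integral of $\log\|J\|$}
Differentiating the identity $\theta(w_k)=0$ with respect to $P_j$, we find
\begin{align}\label{orth}
\nabla\theta(w_k)\,\psi(P_j)=0\qquad\text{for }j\ne k.
\end{align}
This leads to the following form of Gu\`ardia's formula
\cite[Proposition 1.1]{Gua99}.

\begin{Lem}\label{lemJ}
On $X^g$ we have $\|J\|=e^{-g\delta(X)/8}\,U^{g-1}\prod_{j<k}G(P_j,P_k)$.
\end{Lem}
\begin{proof}
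Divide (\ref{defdelta}) by $G(P_k,Q)$ and let $Q$ tend to $P_k$. This gives
$$\|\nabla\theta(w_k)\,\psi(P_k)\|_{\Ar}=e^{-\delta(X)/8}\,U\prod_{j\ne k}G(P_j,P_k).$$
By (\ref{orth}) the matrix $(\nabla\theta(w_k))_k\cdot V$ is diagonal. Taking its
determinant yields
$$\|J\|\cdot U\prod_{j<k}G(P_j,P_k)=e^{-g\delta(X)/8}\,U^g\prod_{j<k}G(P_j,P_k)^2.$$
The lemma follows where $\det V\ne0$, and everywhere by continuity.
\end{proof}

\begin{Pro}\label{proequiv}
We have $\delta(X)+24H(X)-2\varphi(X)=-8F(X)$.
\end{Pro}
\begin{proof}
By Lemma \ref{lemm}, the logarithm of (\ref{defdelta}) integrates to
$\int\log U\,m=H+\delta/8$. Lemmas \ref{lemm} and \ref{lemJ} now give
$$\int_{X^g}\log\|J\|\,m=-\tfrac g8\delta+(g-1)\left(H+\tfrac18\delta\right)
+\tfrac14\varphi=(g-1)H-\tfrac18\delta+\tfrac14\varphi.$$
Subtract $(g+2)H$ and multiply by $-8$.
\end{proof}

In particular, $F(X)$ depends only on the isomorphism class of $X$. Both theorems
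assert that $F(X)=g\log2\pi$.

\section{Degeneration}\label{secdeg}
We show that $F$ is continuous in families and additive under pinching, and we
compute it for $g=1$.

\subsection{Decomposition of $F$}
For an invertible matrix $V$ with columns $v_1,\dots,v_g$, let $v^1,\dots,v^g$ be
the rows of $V^{-1}$, and put
$$\rho(V)=\frac{|\det V^{-1}|}{|v^1|\cdots|v^g|},\qquad
\kappa(V)=|\det V|^2\log\rho(V).$$
The number $\rho(V)$ does not change if the columns are rescaled or permuted. Set
$x=|\det V|/\prod_j|v_j|$. Hadamard's inequality gives $x\le1$, $\rho(V)\le1$ and
$|v^k|\le\prod_{j\ne k}|v_j|/|\det V|$. Hence $x^{g-1}\le\rho(V)\le1$. Since
$x|\log x|\le1$, we obtain
\begin{align}\label{kappa}
|\kappa(V)|\le(g-1)\,|\det V|\prod_j|v_j|\le(g-1)\prod_j|v_j|^2.
\end{align}
So $\kappa$ extends by zero to a continuous function on all matrices. We define
$$N(X)=\tfrac1{g!}\int_{X^g}\kappa(\psi(P_1),\dots,\psi(P_g)).$$

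\begin{Lem}\label{lemdec}
We have $F(X)=K(\Omega)-(g+2)H(\Omega)+N(X)$.
\end{Lem}
\begin{proof}
Where $V=(\psi_j(P_k))$ is invertible, (\ref{orth}) says that $\nabla\theta(w_k)$ is
a multiple of $v^k$. Hence $\|J\|=\rho(V)\prod_k|\nabla\theta(w_k)|$. We integrate
the logarithm against $m$. By Lemma \ref{lemm}, the factor $\rho(V)$ contributes
$N(X)$, and each of the other $g$ factors contributes $K(\Omega)/g$.
\end{proof}

\begin{Lem}\label{lemcont}
The functions $H$ and $K$ are continuous at every $\Omega_0$ whose theta divisor is
reduced.
\end{Lem}
\begin{proof}
We use the following observation.
\begin{itemize}
\item[$(*)$] Let $f(z,\Omega)$ be holomorphic near $(z_0,\Omega_0)$, with
$f(\cdot,\Omega_0)\not\equiv0$. Then $\log|f(\cdot,\Omega)|$ is bounded in $L^2$ on
a neighbourhood of $z_0$, uniformly for $\Omega$ near $\Omega_0$.
\end{itemize}
Indeed, by Weierstra\ss{} preparation in suitable linear coordinates, $\log|f|$ is a
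bounded function plus a fixed number of terms $\log|z_1-c|$, where the roots $c$ are
bounded and depend only on the remaining variables.

By $(*)$ and pointwise convergence, $\log|\theta|\in L^1_{\mathrm{loc}}(\CC^g)$
depends continuously on $\Omega$. Therefore $H$ is continuous. By the
Poincar\'e--Lelong formula the positive currents $\delta_\Theta$, and hence the
measures $\nu^{g-1}|_\Theta$, vary weakly continuously. So
$\int_\Theta\max(\log|\nabla\theta|,-n)\,\nu^{g-1}$ is continuous for every $n\ge1$.
It differs from $(g-1)!\,K$ by at most
$\frac1n\int_\Theta(\log|\nabla\theta|)^2\nu^{g-1}$. It remains to bound the last
integral uniformly for $\Omega$ near $\Omega_0$. By compactness we may work near one
point of the theta divisor of $\Omega_0$.

Choose affine coordinates centred at this point such that $\theta(\Omega_0;\cdot)$
vanishes identically on no axis, and let $p_j$ be the projection omitting the $j$-th
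coordinate. On $\Theta$, the form $\nu^{g-1}$ is at most a constant times
$\sum_jp_j^*\lambda$, where $\lambda$ is the euclidean volume form of $\CC^{g-1}$.
Fix $j$. In a suitable polydisc, $p_j$ makes $\Theta$ a branched covering of fixed
degree for all $\Omega$ near $\Omega_0$. The product of the values of
$\partial\theta/\partial z_j$ on the fibre over $z'$, counted with multiplicity, is
a holomorphic function $r_j(z',\Omega)$. Reducedness gives
$r_j(\cdot,\Omega_0)\not\equiv0$. Since the factors of this product are bounded,
there are constants $c,c'>0$ with
$$c\,|r_j\circ p_j|\le|\nabla\theta|\le c'$$
on $\Theta$. Now $(*)$, applied to $r_j$, bounds the integral of
$(\log|\nabla\theta|)^2$ against $p_j^*\lambda$.
\end{proof}

The integrand of $N$ is continuous. So the two lemmas show that $F$ is continuous in
holomorphic families of compact Riemann surfaces.

\subsection{Additivity}\label{secadd}
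Let $X_1$ and $X_2$ have genera $g_1,g_2\ge1$, and choose coordinate discs $|z_j|<1$
centred at points $Q_j\in X_j$. For small $t\ne0$, remove the discs $|z_j|\le|t|$
and glue the remaining annuli by $z_1z_2=t$. This gives a Riemann surface $X_t$ of
genus $g=g_1+g_2$, with a homology basis inherited from $X_1$ and $X_2$. We use the
following classical fact, see \cite[Chapter III]{Fay73} and \cite{Yam80}.
\begin{quote}
As $t\to0$, the normalised differentials of $X_t$ converge locally uniformly on
$(X_1\sqcup X_2)\setminus\{Q_1,Q_2\}$ to those of $X_1$ and $X_2$, each extended by
zero to the other surface.
\end{quote}
In particular, the period matrix $\Omega_t$ tends to the block diagonal matrix
$\Omega_0=\Omega_1\oplus\Omega_2$, and $\psi$ converges in the same way as $\omega$.

\begin{Pro}\label{proadd}
We have $\lim_{t\to0}F(X_t)=F(X_1)+F(X_2)$.
\end{Pro}
\begin{proof}
We treat the terms in Lemma \ref{lemdec}. The theta function of $\Omega_0$ is the
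product of those of $\Omega_1$ and $\Omega_2$. Its divisor
$(\Theta_1\times A_2)\cup(A_1\times\Theta_2)$ is reduced. On the first part we have
$|\nabla\theta|=|\nabla\theta_1|\cdot\|\theta_2\|$, and similarly on the second.
Writing $H_j=H(\Omega_j)$ and $K_j=K(\Omega_j)$, we get
$$H(\Omega_0)=H_1+H_2,\qquad K(\Omega_0)=K_1+g_1H_2+K_2+g_2H_1.$$
By Lemma \ref{lemcont}, $K(\Omega_t)-(g+2)H(\Omega_t)$ therefore tends to
$\sum_{j=1}^2(K_j-(g_j+2)H_j)$.

Next we consider $N$. The form $|\psi|^2$ has mass $g$ both on $X_t$ and on
$X_1\sqcup X_2$. Given $\varepsilon>0$, we can thus find a compact set
$Z\subseteq(X_1\sqcup X_2)\setminus\{Q_1,Q_2\}$ whose complement has mass less than
$\varepsilon$, both in $X_1\sqcup X_2$ and in $X_t$ for all small $t$. On $Z^g$ the
integrand of $N(X_t)$ converges uniformly, and by (\ref{kappa}) the complement of
$Z^g$ contributes $O(\varepsilon)$. Hence
$$\lim_{t\to0}N(X_t)=\tfrac1{g!}\int_{(X_1\sqcup X_2)^g}\kappa(V).$$
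The matrix $V$ is singular unless exactly $g_1$ of the points lie on $X_1$. On each
of the $\binom g{g_1}$ components where they do, $V=V_1\oplus V_2$ up to the order of
the columns, and
$$\kappa(V)=|\det V_2|^2\kappa(V_1)+|\det V_1|^2\kappa(V_2).$$
This integrates to $g_1!\,g_2!\,(N(X_1)+N(X_2))$. So $N(X_t)$ tends to
$N(X_1)+N(X_2)$.
\end{proof}

\subsection{Elliptic curves}
The following classical computation is the source of the constant $\log2\pi$.

\begin{Lem}\label{lemell}
If $g=1$, then $F(X)=\log2\pi$.
\end{Lem}
\begin{proof}
Here $N=0$, so $F=K-3H$. With $p=e^{\pi i\Omega}$, Jacobi's triple product
\cite[I.\S14]{Mum83} reads
$$\theta(z)=\prod_{n\ge1}(1-p^{2n})(1+p^{2n-1}e^{2\pi iz})(1+p^{2n-1}e^{-2\pi iz}).$$
Put $\Pi=\prod_{n\ge1}|1-p^{2n}|$. For $|b|<\frac12$ the mean of
$\log|\theta(a+\Omega b)|$ over $a\in[0,1]$ is $\log\Pi$, and $q=Yb^2$. At the zero
$z=(1+\Omega)/2$ we have $|\theta'|=2\pi\Pi^3$. Thus
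$$H=\tfrac14\log Y-\tfrac{\pi}{12}Y+\log\Pi,\qquad
K=\tfrac34\log Y-\tfrac\pi4Y+3\log\Pi+\log2\pi,$$
and $K-3H=\log 2\pi$.
\end{proof}

\section{The general case}\label{secgen}
In this section we prove that $F$ is harmonic in one-parameter families, and we
deduce the two theorems.

\subsection{Forms on families}
Let $\cX\to\DD$ be a holomorphic family of compact connected Riemann surfaces of
genus $g\ge3$ over a disc, which we may shrink. We write $\cX^r$ for its fibre
powers and $\Delta_{jk}\subseteq\cX^g$ for the divisor $P_j=P_k$. A locally constant
homology basis gives a holomorphic period matrix $\Omega$, the family of Jacobians
$\cA\to\DD$ and the divisor $\Theta\subseteq\cA$.

Write $z=a+\Omega b$ with $a,b\in\R^g$. The forms $da_j$ and $db_j$ are defined on
all of $\cA$. On $\DD\times\CC^g$ we have $\Im z=Yb$, and hence
$$\overline\partial q=i\,\tp{b}\,d\bar z-\tfrac i2\,\tp{b}\,d\overline\Omega\,b,\qquad
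\ddb q=i\,\tp{db}\wedge(d\bar z-d\overline\Omega\,b)=i\,\tp{db}\wedge da,$$
where we used the symmetry of $\Omega$. Therefore
$$\nu=i\ddb q=\sum_{j=1}^gda_j\wedge db_j$$
is a closed $(1,1)$-form on $\cA$ which restricts to the former $\nu$ on each fibre.
This is the well known Betti form, see \cite{Mok91}. We put $\vol=\nu^g/g!$, and we
note that $\nu\wedge\vol=0$.

Choose holomorphic sections $Q$ of $\cX$ and $e$ of $\cA$ with
$(g-1)e=(g-1)Q-\alpha$. Define
$$u\colon\cX\to\cA,\quad P\mapsto P-Q+e,\qquad
s_r\colon\cX^r\to\cA,\quad(P_1,\dots,P_r)\mapsto\sum_{j=1}^ru(P_j).$$
Then $w_k=\sum_{j\ne k}u(P_j)$, and $s_{g-1}$ maps onto $\Theta$ with degree
$(g-1)!$. On each fibre $s_g$ is a translate of $\Phi$, so that $s_g^*\vol$ restricts
to $g!\,m$. Integration along the fibres gives three smooth $2$-forms on $\DD$:
$$I_1=\int_{\cX^g/\DD}w_g^*\nu\wedge s_g^*\vol,\qquad
I_2=\int_{\Delta_{12}/\DD}s_g^*\vol,\qquad
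I_3=\int_{\cX^{g-1}/\DD}s_{g-1}^*\vol.$$

\begin{Lem}\label{lemlap}
As currents on $\DD$ we have
$$\tfrac{(g-1)!}{\pi i}\,\ddb F=I_1-\tfrac{g-1}2I_2+(g+2)I_3.$$
\end{Lem}
\begin{proof}
Write the divisor of $\det(\omega_j(P_k))$ on $\cX^g$ as $\sum_{j<k}\Delta_{jk}+W$.
Then $W$ is effective, and its support is the zero set of $U$. By Lemma \ref{lemJ},
the divisor of $J$ equals $\sum_{j<k}\Delta_{jk}+(g-1)W$ on every fibre, and hence on
$\cX^g$. Put $\ell=\frac1{4\pi i}\ddb\log\det Y$. The Poincar\'e--Lelong formula and
(\ref{defJ}) give
\begin{align*}
\tfrac1{\pi i}\ddb\log\|\theta\|&=\ell+\nu-\delta_\Theta&&\text{on }\cA,\\
\tfrac1{\pi i}\ddb\log\|J\|&=(g+2)\ell+\sum_kw_k^*\nu
-\sum_{j<k}\delta_{\Delta_{jk}}-(g-1)\delta_W&&\text{on }\cX^g.
\end{align*}

By (\ref{defdelta}), a point lies in $W$ if and only if $P_1+\dots+P_g-P$ is an
effective class for every $P$, that is, if and only if $P_1+\dots+P_g$ moves in a
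pencil. So all non-empty fibres of $s_g|_W$ have positive dimension. Hence
$\dim s_g(W)<\dim W=g$, and $\delta_W\wedge s_g^*\vol=0$.

We multiply the two equations by the closed $(g,g)$-forms $\vol$ and
$\frac1{g!}s_g^*\vol$, respectively, and push them forward to $\DD$. These operations
commute with $\ddb$. Using $\nu\wedge\vol=0$ and the symmetry in the points, we find
\begin{align*}
\tfrac1{\pi i}\ddb H&=\ell-\tfrac1{(g-1)!}I_3,\\
\tfrac1{\pi i}\ddb\int_{X^g}\log\|J\|\,m&=(g+2)\ell
+\tfrac1{g!}\left(gI_1-\tbinom g2I_2\right).
\end{align*}
The terms with $\ell$ cancel in (\ref{defF}), and the lemma follows.
\end{proof}

\subsection{A generating function}
The next lemma is the central step of the proof.

\begin{Lem}\label{lemkey}
We have $I_1+(g+2)I_3=\frac{g-1}2I_2$.
\end{Lem}
\begin{proof}
We work with differential forms whose coefficients lie in the exterior algebra on
$2g$ generators $\xi_1,\zeta_1,\dots,\xi_g,\zeta_g$, where the generators anticommute
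with $1$-forms. All elements below have even total degree, so they commute. On $\cA$
consider
$$E=\exp\sum_{j=1}^g(\xi_j\,da_j+\zeta_j\,db_j)
=\prod_{j=1}^g\left(1+\xi_j\,da_j+\zeta_j\,db_j+\zeta_j\xi_j\,da_j\wedge db_j\right).$$
Put $L=\sum_j\zeta_j\xi_j$ and $\epsilon=\prod_j\zeta_j\xi_j=L^g/g!$. Let
$D=\sum_j\partial_{\xi_j}\partial_{\zeta_j}$, where the $j$-th summand removes the
factor $\zeta_j\xi_j$ from a monomial containing it and kills all other monomials.
We need three properties.
\begin{enumerate}
\item[(a)] For maps $f_1,f_2$ to $\cA$ over $\DD$ we have
$(f_1+f_2)^*E=f_1^*E\cdot f_2^*E$.
\item[(b)] The $2g$-form part of $E$ is $\epsilon\,\vol$, and $DE=\nu\wedge E$.
\item[(c)] We have $DL^{g-1}=2(g-1)L^{g-2}$ and $L\cdot D\epsilon=g\epsilon$.
\end{enumerate}
Here (a) follows from the first expression for $E$, and (b) from the second. For (c),
note that $L^r/r!$ is the elementary symmetric polynomial $\sigma_r$ in the
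$\zeta_j\xi_j$, and that $D\sigma_r=(g-r+1)\sigma_{r-1}$.

For a form on $\DD$, we indicate its $n$-form part by an index $n$. Let
$$C=\int_{\cX/\DD}u^*E=C_0+C_1+C_2.$$
The term $C_n$ comes from the $(n+2)$-form part of $E$. On a fibre, the classes of
$u^*da_j,u^*db_j$ form the basis dual to $A_j,B_j$. This basis is symplectic, so
$C_0=L$. By (a) and Fubini's theorem,
$$R:=C^{g-1}=\int_{\cX^{g-1}/\DD}s_{g-1}^*E=(g-1)!\int_{\Theta/\DD}E,$$
where the last integral is the push-forward of the current $\delta_\Theta\wedge E$.
The holomorphic involution $z\mapsto-z$ preserves $\Theta$ and changes the sign of
the $(2g-1)$-form part of $E$. Hence $R_1=0$. Moreover, $R_0=L^{g-1}$ and $R_2=S+T$,
where
$$S=(g-1)L^{g-2}C_2,\qquad T=\tbinom{g-1}2L^{g-3}C_1^2.$$

We now express the three integrals by $S$ and $T$. By (b) we have
$$\epsilon I_3=R_2=S+T.$$
Since $s_g=w_g+u(P_g)$, properties (a) and (b) show that the fibre integral of
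$w_g^*\nu\wedge s_g^*E$ is $(DR)\,C$. With $R_1=0$, $R_2=\epsilon I_3$ and (c) we get
$$\epsilon I_1=(DR_0)\,C_2+(DR_2)\,L=2S+g(S+T).$$
On $\Delta_{12}$ we have $s_g=2u(P_1)+u(P_3)+\dots+u(P_g)$. The fibre integral of
$(2u)^*E$ is $4C_0+8C_1+16C_2=4C+4C_1+12C_2$. Therefore
\begin{align*}
\epsilon I_2&=\left((4C+4C_1+12C_2)\,C^{g-2}\right)_2\\
&=4R_2+4(g-2)L^{g-3}C_1^2+12L^{g-2}C_2=4(S+T)+\frac{12S+8T}{g-1}.
\end{align*}
After multiplication by $\epsilon$, both sides of the assertion are thus equal to
$(2g+4)S+(2g+2)T$.
\end{proof}

\subsection{Main result}\label{secmain}
For $g\ge3$, any two points of the coarse moduli space $\mathcal{M}_g$ lie on a
connected complete algebraic curve in $\mathcal{M}_g$. This is a standard consequence
of the fact that the Satake compactification is projective with boundary of
codimension two, see \cite[Section 2.C]{HM98}.

\begin{proof}[Proof of Theorems \ref{main} and \ref{jacobi}]
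First let $g\ge3$. By Section \ref{secdeg}, $F$ is a continuous function on
$\mathcal{M}_g$. By Lemmas \ref{lemlap} and \ref{lemkey} and Weyl's lemma, it is
harmonic in every family over a disc. Let $Z\subseteq\mathcal{M}_g$ be a connected
complete curve. Locally $\mathcal{M}_g$ is a finite quotient of Teichm\"uller space,
so every local branch of $Z$ is parametrised by a disc which carries a family. By the
maximum principle, the set where $F|_Z$ attains its maximum is open in $Z$. It is
also closed and non-empty, so $F|_Z$ is constant. Hence $F$ has a constant value
$c_g$ on $\mathcal{M}_g$.

By Lemma \ref{lemell}, $F$ has the constant value $c_1=\log2\pi$ in genus $1$. If $X$
has genus $2$, we apply Proposition \ref{proadd} to $X$ and an elliptic curve, and we
get $F(X)=c_3-c_1$. So $F$ has a constant value $c_2$ in genus $2$ as well. Now
Proposition \ref{proadd} gives $c_g=c_{g-1}+c_1$ for all $g\ge2$, and therefore
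$c_g=g\log2\pi$. This is Theorem \ref{jacobi}. Theorem \ref{main} follows by
Proposition \ref{proequiv}.
\end{proof}

\end{document}
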